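\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath}
\usepackage{amssymb,latexsym}

\title{\bf A short proof of Khovanov's theorem\\ on the center of the arc ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\spring}{\mathcal B_{n,n}}
\newcommand{\cohom}{\mathrm H}
\newcommand{\lra}{\longrightarrow}
\newcommand{\HH}[2]{{}_{#1}(H^n)_{#2}}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

Khovanov's invariant of tangles \cite{Kh-tangles} is built from bimodules
over certain graded rings $H^n,$ now called arc rings. In \cite{Kh-center}
he computed their centers. The answer involves the Springer variety
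$\spring,$ whose points are the complete flags
$0=F_0\subset F_1\subset\dots\subset F_{2n}$ preserved by a nilpotent
operator of Jordan type $(n,n).$ We give a short, self-contained proof of
his result.

\begin{theorem}[Khovanov]\label{main}
For every $n\ge 0$ there is an isomorphism of graded rings
\begin{equation*}
 Z(H^n)\cong \cohom^{\ast}(\spring,\Z).
\end{equation*}
\end{theorem}

The original proof goes through a union $\widetilde S$ of products of
spheres. An order and a metric on matchings, cell decompositions and a
Mayer--Vietoris induction identify $Z(H^n)$ with
$\cohom^{\ast}(\widetilde S).$ This ring is then presented by generators and
relations and compared with the presentation of $\cohom^{\ast}(\spring)$
found by De Concini and Procesi \cite{DP}. The later discovery that
$\widetilde S$ is homeomorphic to $\spring$ \cite{RT,Wehrli} removes the
need for presentations, but not for the first step. Over $\C$ one can also
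approach the theorem through parabolic category $\mathcal O$
\cite{Brundan,Stroppel}.

Our proof uses none of these tools. We read off the center from a four-term
identity among the coefficients of a central element, write down one
homomorphism out of $\cohom^{\ast}(\spring),$ and compare ranks. All
cohomology below has integer coefficients.

\vspace{0.1in}

Here is what we need from the definition of $H^n.$ A crossingless matching
divides the points $1,\dots,2n$ into $n$ arcs $(i,j),$ $i<j,$ no two of
which cross. Let $B$ be the set of these matchings. For $a,b\in B,$ the
matching $a$ and the mirror image $W(b)$ of $b$ close up to a collection of
circles $W(b)a.$ With $\cA=\Z[X]/(X^2),$
\begin{equation*}
 H^n=\bigoplus_{a,b\in B}\HH{b}{a},\hspace{0.3in}
 \HH{b}{a}=\cA^{\otimes\{\text{circles of }W(b)a\}}.
\end{equation*}
Thus $\HH{b}{a}$ has a basis of monomials, each of which puts $X$ on some
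circles and $1$ on the others. Write ${}_b1_a$ for the monomial with no $X.$
The product $\HH{c}{b}\otimes\HH{b}{a}\to\HH{c}{a}$ is given by $n$ saddle
moves, one for each arc of $b.$ A saddle acts by the multiplication of $\cA$
if it merges two circles, and by the comultiplication if it splits one.
Products of summands whose inner indices differ are zero.

We only multiply when one factor lies in the subring
\begin{equation*}
 P=\bigoplus_{a\in B}\HH{a}{a},
\end{equation*}
and then every saddle is a merge. The circles of $W(a)a$ correspond to the
arcs of $a,$ the ring $\HH{a}{a}$ is $\cA^{\otimes n}$ graded by
$\deg X=2,$ and the following rule holds.
\begin{quote}
$(\ast)$ The element $X$ on an arc of $a$ acts on $\HH{b}{a}$ from the
right, and on $\HH{a}{b}$ from the left, as multiplication by $X$ on the
circle containing that arc.
\end{quote}
The elements ${}_a1_a$ are orthogonal idempotents with sum $1.$ A central
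element commutes with them, so $Z(H^n)\subset P.$ For $1\le i\le 2n$ put
\begin{equation*}
 X_i=(-1)^i\sum_{a\in B}\,(X\text{ on the arc of $a$ with endpoint }i)\in P.
\end{equation*}
By $(\ast),$ left and right multiplication by $X_i$ on $\HH{b}{a}$ both
equal multiplication by $(-1)^iX$ on the circle through $i.$ Hence $X_i$ is
central. In Section~\ref{sec-center} we prove

\begin{theorem}\label{center}
$Z(H^n)$ is a free abelian group of rank $\binom{2n}{n},$ with a basis
consisting of monomials in $X_1,\dots,X_{2n}.$
\end{theorem}

Let $x_i\in\cohom^2(\spring)$ be the first Chern class of the line bundle
$F_i/F_{i-1}.$ In Section~\ref{sec-springer} we prove

\begin{theorem}\label{springer}
\emph{(i)} The abelian group $\cohom^{\ast}(\spring)$ can be generated by
$\binom{2n}{n}$ elements.

\emph{(ii)} There is a homomorphism of graded rings
$\Phi:\cohom^{\ast}(\spring)\to P$ with $\Phi(x_i)=X_i$ for all $i.$
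\end{theorem}

\emph{Proof of Theorem~\ref{main}:} Let $N=\binom{2n}{n}.$ The image of
$\Phi$ is a subgroup of the free abelian group $P$ and is generated by $N$
elements. It contains all monomials in the $X_i,$ so it contains
$Z(H^n)\cong\Z^N.$ Therefore it is free of rank $N.$ A surjection onto
$\Z^N$ from an abelian group with $N$ generators is bijective, so $\Phi$ is
injective. Since the ranks agree, every element of the image has a nonzero
multiple in $Z(H^n).$ Such an element is itself central, because $H^n$ has
no torsion. Thus $\Phi$ is an isomorphism onto $Z(H^n).$ $\square$

\vspace{0.1in}

Section~\ref{sec-relations}, which is not needed for Theorem~\ref{main},
recovers the usual presentation of the two rings.

The ingredients of this proof have precedents. The elements $X_i,$ the
monomial basis, and the equations for the center are in \cite{Kh-center}.
The closest later works are those of Russell \cite{Russell} and Russell and
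Tymoczko \cite{RT}, who straighten dotted matchings in the homology of
$\widetilde S,$ and of Eve and Strickland \cite{ES}, who compute
$\cohom^{\ast}(\spring)$ using leading terms of monomials. Our contribution
is to run the straightening directly on central elements and play it against
the leading terms. This determines the center over $\Z$ with no topology,
and leaves only an upper bound and one explicit map to be supplied by
geometry. More precise attributions follow the proofs.

\section{Proof of Theorem~\ref{center}}\label{sec-center}

A \emph{partial matching} is a subset $D$ of the arcs of some $a\in B.$ A
point is \emph{free} if it is not an endpoint of an arc of $D.$ Call $D$
\emph{standard} if no free point lies between the two endpoints of an arc of
$D.$ Let $\cD$ be the set of standard partial matchings, and let $r(D)$ be
the set of right endpoints of the arcs of $D.$

\begin{lemma}\label{count}
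$\cD$ has $\binom{2n}{n}$ elements, and $D\in\cD$ is determined by $r(D).$
\end{lemma}

\emph{Proof:} Take a word with $n$ opening and $n$ closing brackets, and
cancel adjacent pairs ``$(\,)$'' as long as possible. The cancelled pairs
are noncrossing arcs enclosing no uncancelled letter. Joining the
uncancelled letters consecutively in pairs completes them to a crossingless
matching, so they form an element of $\cD.$ The uncancelled letters are $m$
closing brackets followed by $m$ opening ones, for some $m.$ Hence each
$D\in\cD$ comes from exactly one word, and $|\cD|=\binom{2n}{n}.$

To recover $D,$ read $r(D)$ from left to right. The points enclosed by an
arc $(i,j)\in D$ are all used by arcs ending before $j.$ So $i$ is the
nearest point to the left of $j$ that has not yet been used. $\square$

\vspace{0.1in}

Let $z$ be central. For $D\subset a,$ denote by $z_a(D)$ the coefficient in
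$z$ of the monomial of $\HH{a}{a}$ with $X$ exactly on the arcs of $D.$
Given a set $C$ of circles of $W(b)a,$ compare the coefficients of the
monomial with $X$ exactly on $C$ in the equality
${}_b1_a\cdot z=z\cdot{}_b1_a.$ By $(\ast)$ and $X^2=0,$
\begin{equation}\label{central}
 \sum_{D} z_a(D)=\sum_{D'} z_b(D'),
\end{equation}
where $D$ runs over all ways to choose one arc of $a$ on each circle of $C,$
and $D'$ over all ways to choose one arc of $b$ on each circle of $C.$

An arc common to $a$ and $b$ closes up to a circle by itself. So if
$D\subset a\cap b,$ equation (\ref{central}) gives $z_a(D)=z_b(D).$ We may
therefore drop the subscript and write $z(D).$

\begin{lemma}\label{vanish}
If $z$ is central and $z(D)=0$ for all standard $D,$ then $z=0.$
\end{lemma}

\emph{Proof:} We show that $z(D)=0$ for every partial matching $D,$ by
induction on its total length $\sum_{(i,j)\in D}(j-i).$ Suppose that
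$D\subset a$ is not standard. Then some arc $(i,l)\in D$ encloses an arc
$(j,k)\in a\setminus D,$ so that $i<j<k<l.$ Choose such a pair with
$(l-i)-(k-j)$ minimal. No third arc of $a$ is nested between these two:
whether or not it belonged to $D,$ it would give a closer pair. Hence
replacing $(i,l),(j,k)$ by $(i,j),(k,l)$ turns $a$ into a crossingless
matching $b.$

Put $E=D\setminus\{(i,l)\}\subset a\cap b.$ Let $C$ consist of the circles
of $W(b)a$ formed by the arcs of $E,$ together with the circle through
$i,j,k,l.$ Equation (\ref{central}) reads
\begin{equation}\label{four}
 z(D)+z(E\cup\{(j,k)\})=z(E\cup\{(i,j)\})+z(E\cup\{(k,l)\}).
\end{equation}
The arcs $(j,k),$ $(i,j)$ and $(k,l)$ are all shorter than $(i,l).$ By
induction the last three terms vanish, and so does $z(D).$ $\square$

\vspace{0.1in}

For $I\subset\{1,\dots,2n\}$ write $X_I=\prod_{i\in I}X_i.$

\begin{lemma}\label{triangular}
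The matrix $\bigl(X_{r(E)}(D)\bigr)_{E,D\in\cD}$ is invertible over $\Z.$
\end{lemma}

\emph{Proof:} By the definition of $X_i,$ the coefficient $X_I(D)$ is
$\pm1$ if $I$ consists of one endpoint of each arc of $D,$ and is $0$
otherwise. In the first case the sum of the elements of $I$ is at most that
of $r(D),$ with equality only for $I=r(D).$ Order $\cD$ by the sum of the
elements of $r(D),$ breaking ties arbitrarily. Since $r(D)$ determines $D,$
the matrix is triangular with diagonal entries $\pm1.$ $\square$

\vspace{0.1in}

Consider the additive map
\begin{equation*}
 Z(H^n)\lra\Z^{\cD},\hspace{0.3in} z\longmapsto (z(D))_{D\in\cD}.
\end{equation*}
It is injective by Lemma~\ref{vanish}, and by Lemma~\ref{triangular} it
takes the monomials $X_{r(E)},$ $E\in\cD,$ to a basis. So these monomials
form a basis of $Z(H^n),$ and Lemma~\ref{count} gives their number.
Theorem~\ref{center} follows. $\square$

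\vspace{0.1in}

\emph{Remark:} The equalities $z_a(D)=z_b(D)$ and (\ref{four}) are dual to
Russell's Type II and Type I relations \cite{Russell}. Standard partial
matchings are the sets of undotted arcs in the standard matchings of
\cite[Section 2]{RT}, where the reduction to standard form and the labelling
by right endpoints also appear. Lemma~\ref{triangular} is a version of the
leading term argument of \cite{ES}; see also the dotted Temperley--Lieb
calculus of \cite{HRW}. The bracketing in Lemma~\ref{count} is classical
\cite{GK}.

\section{Proof of Theorem~\ref{springer}}\label{sec-springer}

\emph{Proof of (i):} For $p,q\ge0$ let $\cB_{p,q}$ be the variety of
complete flags preserved by multiplication by $t$ in
\begin{equation*}
 \C[t]u/(t^pu)\oplus\C[t]v/(t^qv).
\end{equation*}
We show by induction on $p+q$ that $\cohom^{\ast}(\cB_{p,q})$ can be
generated by $\binom{p+q}{p}$ elements. By symmetry assume $p\ge q.$ If
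$q=0,$ the variety is a point.

Let $q\ge1.$ The line $F_1$ lies in the kernel of $t,$ which is spanned by
$t^{p-1}u$ and $t^{q-1}v.$ The flags with $F_1=\C t^{p-1}u$ form a closed
subvariety $Y,$ and dividing by $F_1$ identifies $Y$ with $\cB_{p-1,q}.$ On
the complement $U$ we have $F_1=\C(t^{q-1}v+c\,t^{p-1}u)$ for a unique
$c\in\C.$ The module automorphism
\begin{equation*}
 u\longmapsto u,\hspace{0.3in} v\longmapsto v+c\,t^{p-q}u
\end{equation*}
carries $\C t^{q-1}v$ to this line, and the flags with $F_1=\C t^{q-1}v$
form a copy of $\cB_{p,q-1}.$ Hence $U\cong\C\times\cB_{p,q-1},$ and the
compactly supported cohomology $\cohom^{k}_c(U)$ is
$\cohom^{k-2}(\cB_{p,q-1}).$ The cohomology sequence of the pair
$(\cB_{p,q},Y)$ gives an exact sequence
\begin{equation*}
 \cohom^{\ast-2}(\cB_{p,q-1})\lra\cohom^{\ast}(\cB_{p,q})\lra
 \cohom^{\ast}(\cB_{p-1,q}).
\end{equation*}
A subgroup of a finitely generated abelian group needs no more generators
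than the group. So the middle term can be generated by
$\binom{p+q-1}{p}+\binom{p+q-1}{p-1}=\binom{p+q}{p}$ elements. $\square$

\vspace{0.1in}

\emph{Proof of (ii):} Let $\Lambda=\C[t]^2\subset\C[t,t^{-1}]^2,$ and
realize $\spring$ as the variety of $t$-stable complete flags in
$t^{-n}\Lambda/\Lambda.$ Give $\C^2$ its standard Hermitian form. For a line
$L\subset\C^2$ let $g(L)\in GL_2(\C[t,t^{-1}])$ act by $t^{-1}$ on $L$ and
by $1$ on $L^{\perp}.$ Then
\begin{equation}\label{loops}
 g(L)\Lambda=\Lambda\oplus t^{-1}L,\hspace{0.3in}
 g(L)\,g(L^{\perp})=t^{-1},
\end{equation}
where the direct sum is one of vector spaces.

Fix $a\in B,$ and let $T_a$ be the product of copies of $\PP^1$ indexed by
the arcs of $a.$ Identify the graded ring $\cohom^{\ast}(T_a)$ with
$\HH{a}{a}$ by letting $X$ on an arc be the first Chern class of the
tautological line bundle on the corresponding factor.

A point of $T_a$ assigns a line $L\subset\C^2$ to each arc. An arc encloses
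an even number of points, so it has one even and one odd endpoint. Put $L$
at the even endpoint and $L^{\perp}$ at the odd one. We obtain lines
$L_1,\dots,L_{2n},$ and $\C[t]$-modules
\begin{equation*}
 \Lambda_0=\Lambda,\hspace{0.3in}
 \Lambda_i=g(L_1)\cdots g(L_i)\Lambda.
\end{equation*}
The first formula in (\ref{loops}) gives
\begin{equation}\label{step}
 \Lambda_i=\Lambda_{i-1}\oplus t^{-1}g(L_1)\cdots g(L_{i-1})L_i.
\end{equation}
A nonempty crossingless matching has an arc joining two neighboring points.
By the second formula in (\ref{loops}), the two factors at these points
multiply to the scalar $t^{-1}.$ Deleting the arc and repeating, we find
$g(L_1)\cdots g(L_{2n})=t^{-n},$ so that $\Lambda_{2n}=t^{-n}\Lambda.$
Therefore $F_i=\Lambda_i/\Lambda$ is a $t$-stable complete flag in
$t^{-n}\Lambda/\Lambda.$

By (\ref{step}), this defines a continuous map $f_a:T_a\to\spring,$ and the
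pullback of $F_i/F_{i-1}$ is isomorphic to the line bundle $L_i.$ Since
$L\oplus L^{\perp}$ is trivial, $c_1(L^{\perp})=-c_1(L).$ Hence
$f_a^{\ast}(x_i)=c_1(L_i)$ is $(-1)^iX$ on the arc with endpoint $i.$ The
homomorphism $\Phi=(f_a^{\ast})_{a\in B}$ takes $x_i$ to $X_i.$ $\square$

\vspace{0.1in}

\emph{Remark:} Part (i) is the two-block case of Spaltenstein's recursion
\cite{Spaltenstein}. The maps $f_a$ are an explicit form of the
parametrization of the components of $\spring$ in \cite{RT,Wehrli}, which
rests on a construction of Cautis and Kamnitzer \cite{CK}. The matrices
$g(L)$ are familiar from the theory of loop groups, and their inverses are
used in \cite[Section 3]{ES}. We never need to know that the $f_a$ are
embeddings, or that their images cover $\spring.$

\section{Generators and relations}\label{sec-relations}

The presentation found in \cite{DP,Kh-center} is now a consequence of the
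theorem. The spanning argument below follows \cite{Kh-center} and \cite{ES}.

\begin{corollary}
Both rings in Theorem~\ref{main} are isomorphic to the quotient $Q$ of
$\Z[X_1,\dots,X_{2n}]$ by the squares $X_i^2$ and the elementary symmetric
polynomials of positive degree.
\end{corollary}

\emph{Proof:} With $s$ a formal variable, the relations say that $X_i^2=0$
and $\prod_i(1+sX_i)=1.$ They hold in each $\HH{a}{a},$ where an arc
contributes $(1+sX)(1-sX)=1$ to the product. We get a homomorphism
$Q\to Z(H^n).$ By Section~\ref{sec-center} it is enough to show that the
monomials $X_{r(D)},$ $D\in\cD,$ span $Q.$

Let $I\subset[1,2n],$ and suppose first that $|I\cap[1,m]|\le m/2$ for all
$m.$ Put closing brackets at the points of $I$ and opening brackets
elsewhere. All closing brackets cancel, so $I=r(D)$ for a standard $D.$

Otherwise some $K=I\cap[1,m]$ has $k>m/2$ elements. Let $J=K\cup[m+1,2n].$
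The relations give
\begin{equation*}
 \prod_{i\in J}(1+sX_i)=\prod_{i\notin J}(1-sX_i),
\end{equation*}
and the right side has degree at most $m-k<k$ in $s.$ Thus the sum of
$X_{K'}$ over all $k$-element subsets $K'\subset J$ is zero. Multiply this
sum by $X_{I\setminus K}.$ One term is $X_I,$ and every other nonzero term
is a square-free monomial with a larger sum of indices. Descending induction
on the sum of indices finishes the proof. $\square$

\end{document}
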